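\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mtheo}{Theorem}
\renewcommand{\themtheo}{\Alph{mtheo}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\seg}[2]{[\![#1,#2]\!]}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\rs}{\mathrm s}
\newcommand{\ru}{\mathrm u}
\newcommand{\rc}{\mathrm c}
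\newcommand{\rss}{\mathrm{ss}}
\newcommand{\ruu}{\mathrm{uu}}

\title[Linked ergodic measures]{Linked ergodic measures\\ and heterodimensional cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when the segment joining two hyperbolic ergodic measures of different indices is accumulated by periodic measures. Bonatti, D\'iaz, and Gelfert proved that this happens for rich heterodimensional cycles, which involve uniformly hyperbolic measures and have co-index one. Under a transversality hypothesis weaker than theirs, we give a necessary and sufficient condition, stated in terms of Birkhoff averages. It applies to nonuniformly hyperbolic measures and, if the center splits into one-dimensional bundles, to any co-index. When the center is one-dimensional, we also prove, with no hypothesis on intersections, that the accumulated part of the open segment is one of five explicit sets. All five occur.
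\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A convex combination of two ergodic measures describes an orbit that divides its time between two statistical regimes. Whether periodic orbits can behave in this way depends on how the two regimes communicate. Given a $C^1$ diffeomorphism $f$ of a closed manifold $M$, write
\[
 \fB_n(x)\eqdef\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)},\qquad \fB_{-n}(x)\eqdef\fB_n(f^{-n}(x)).
\]
The \emph{stable set} $W^\rs(\mu)$ of an ergodic measure $\mu$ consists of the points with $\fB_n(x)\to\mu$ in the weak$\ast$ topology, and its \emph{unstable set} $W^\ru(\mu)$ of those with $\fB_{-n}(x)\to\mu$. Two distinct ergodic measures $\mu^\pm$ span the segment
\[
 [\mu^-,\mu^+]\eqdef\{\nu_s\colon s\in[0,1]\},\qquad \nu_s\eqdef s\mu^-+(1-s)\mu^+ .
\]
We ask which of its elements are limits of ergodic or periodic measures.

Inside a hyperbolic basic set all of them are, by a theorem of Sigmund \cite{Sig}. For hyperbolic measures of the same index, and assuming domination, Bochi, Bonatti, and Gelfert \cite{BBG} proved that three properties are equivalent: one interior point of the segment is a limit of ergodic measures, every point is, and the two measures are homoclinically related.

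Measures of different indices were studied by Bonatti, D\'iaz, and Gelfert \cite{BDG}. Their setting is a compact invariant set $\Lambda$ with a partially hyperbolic splitting $E^\rss\oplus E^\rc\oplus E^\ruu$, $\dim E^\rc=1$, and measures whose central exponents satisfy $\chi^\rc(\mu^-)<0<\chi^\rc(\mu^+)$. Their main theorem says that the whole segment is accumulated by hyperbolic periodic measures if $\mu^\pm$ form a \emph{rich heterodimensional cycle}. This requires that
\begin{itemize}[leftmargin=0.9cm]
\item[(r1)] both supports are uniformly hyperbolic;
\item[(r2)] for all $x\in\supp\mu^+$ and $y\in\supp\mu^-$, both $W^\ruu(x)\pitchfork W^\rs(y)$ and $W^\ru(x)\pitchfork W^\rss(y)$ meet $\Lambda$;
\item[(r3)] the unstable manifold of a $\mu^-$-generic point meets the stable manifold of a $\mu^+$-generic point inside $\Lambda$.
\end{itemize}
They raise the problems of weakening (r1) and of finding the conditions under which the segment is accumulated \cite[Remark 2.4 and Question 1]{BDG}. Here we remove (r1), weaken (r2), and replace (r3) by a condition that is also necessary.

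A sequence of sets \emph{approaches} $\Lambda$ if each neighborhood of $\Lambda$ contains all but finitely many of them. Let $\cE(\Lambda)$ be the set of limits of ergodic measures whose supports approach $\Lambda$. Let $\cP(\Lambda)\subset\cE(\Lambda)$ be the corresponding set for hyperbolic periodic measures. Both sets are closed. If $\Lambda$ is locally maximal, they are just the closures of the ergodic and of the hyperbolic periodic measures of $f|_\Lambda$. We say that $\mu^-$ is \emph{linked} to $\mu^+$ near $\Lambda$ if there are points $p_k$ whose orbits approach $\Lambda$ and times $n_k\to\infty$ such that
\begin{equation}\label{e.link}
 \fB_{-n_k}(p_k)\to\nu_{s'}\quad\text{and}\quad \fB_{n_k}(p_k)\to\nu_{s''}
 \qquad\text{for some } s'>0,\ s''<1 .
\end{equation}
In words, some positive proportion of $\mu^-$ is seen before some positive proportion of $\mu^+$. No invariant manifold is involved.

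\begin{mtheo}\label{t.A}
Let $\Lambda$ be a partially hyperbolic set with one-dimensional center of a $C^1$ diffeomorphism. Let $\mu^\pm$ be ergodic measures on $\Lambda$ with $\chi^\rc(\mu^-)<0<\chi^\rc(\mu^+)$ and
\begin{equation}\label{e.R}
 \supp\mu^-\subset\overline{\Lambda\cap W^\ruu(\supp\mu^+)},\qquad
 \supp\mu^+\subset\overline{\Lambda\cap W^\rss(\supp\mu^-)} .
\end{equation}
Then the following are equivalent:
\begin{itemize}[leftmargin=0.9cm]
\item[\rm(a)] some measure in the open segment $(\mu^-,\mu^+)$ belongs to $\cE(\Lambda)$;
\item[\rm(b)] $[\mu^-,\mu^+]\subset\cP(\Lambda)$;
\item[\rm(c)] $\mu^-$ is linked to $\mu^+$ near $\Lambda$.
\end{itemize}
In particular, {\rm(b)} holds if $W^\ru(\mu^-)\cap W^\rs(\mu^+)\cap\Lambda\neq\emptyset$.
\end{mtheo}

Every rich cycle satisfies \eqref{e.R} and (c), see Remark~\ref{r.rich}. Hypothesis \eqref{e.R} is automatic if the two measures have the same support, which never happens in a rich cycle. It is also automatic if $\Lambda=M$ and both strong foliations are minimal. Neither of its two inclusions can be omitted.

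The same equivalence holds when the indices differ by any number $c\ge1$. The role of \eqref{e.R} is then played by \emph{returns} from $\mu^+$ to $\mu^-$ (Definition~\ref{d.return}). These are intersections between Pesin manifolds of complementary dimensions.

\begin{mtheo}[Arbitrary co-index]\label{t.B}
Let $\Lambda$ be a compact invariant set of a $C^1$ diffeomorphism with a dominated splitting $E_0\oplus E_1\oplus\dots\oplus E_{c+1}$, where $E_1,\dots,E_c$ are one-dimensional. Let $\mu^-$ and $\mu^+$ be hyperbolic ergodic measures on $\Lambda$ with stable bundles $E_0\oplus\dots\oplus E_c$ and $E_0$, respectively. Assume that $\mu^+$ returns to $\mu^-$ along $(E_0\oplus\dots\oplus E_j)\oplus(E_{j+1}\oplus\dots\oplus E_{c+1})$ for $j=0,\dots,c$. Then {\rm(a)}, {\rm(b)}, and {\rm(c)} are equivalent.
\end{mtheo}

No bundle in Theorem~\ref{t.B} has to be uniformly hyperbolic. None of the $c+1$ returns can be omitted (Remark~\ref{r.higher}).

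Without returns, only part of the segment may be accumulated, as the examples in \cite[Section 6]{BDG} show. Our third result lists all the possibilities when the center is one-dimensional. It assumes no cycle. We write $h(\mu)$ for the entropy of $\mu$.

\begin{mtheo}[The accumulated part of a segment]\label{t.C}
Let $\Lambda$ be a partially hyperbolic set with one-dimensional center of a $C^1$ diffeomorphism, and let $\mu^\pm$ be ergodic measures on $\Lambda$ with $\chi^\rc(\mu^-)<0<\chi^\rc(\mu^+)$. Let $\nu^0\in(\mu^-,\mu^+)$ be the measure with $\chi^\rc(\nu^0)=0$. Then $\cE(\Lambda)\cap(\mu^-,\mu^+)$ is one of the sets
\[
 \emptyset,\qquad\{\nu^0\},\qquad(\mu^-,\nu^0],\qquad[\nu^0,\mu^+),\qquad(\mu^-,\mu^+),
\]
and each case occurs. Moreover, let $\nu\neq\nu^0$ be in this set, and let $\mu\in\{\mu^-,\mu^+\}$ have central exponent of the same sign as $\nu$. Then $\nu\in\cP(\Lambda)$, and $\nu$ is the limit of hyperbolic ergodic measures $\eta_k$ whose supports approach $\Lambda$ and which satisfy
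\begin{equation}\label{e.entropy}
 \liminf_{k\to\infty}h(\eta_k)\ge\frac{\chi^\rc(\nu)}{\chi^\rc(\mu)}\,h(\mu).
\end{equation}
\end{mtheo}

Thus, inside the open segment, the accumulated part can end only at $\nu^0$. The last remark of \cite[Section 6.1]{BDG} mentions, without proof, a case where it would end at a measure of nonzero exponent; Theorem~\ref{t.C} excludes this. The right-hand side of \eqref{e.entropy} cannot in general be replaced by $h(\nu)$, see \cite[Corollary 3]{DGR}.

Let us describe the other results closest to ours. For $C^1$ generic diffeomorphisms, the closure of the periodic measures of a homoclinic class is convex, whatever their indices \cite{ABC}. That proof uses perturbations, while our diffeomorphism is fixed. Bonatti and Zhang \cite{BZ} consider certain robust cycles between a saddle and a blender-horseshoe, and find \emph{some} invariant measure on the blender whose segment to the saddle is accumulated. Open and densely among diffeomorphisms with robustly minimal strong foliations, they show that the closure of the ergodic measures is a union of two convex sets, and they ask whether it contains every invariant measure. Corollary~\ref{c.dense} reduces this to the existence of links between saddles. For the approximation of \emph{ergodic} measures in entropy, see \cite{DGS,YZ}. For the Dyck shift, the midpoint of the two measures of maximal entropy is a limit of periodic measures \cite{TY}; Section~\ref{ss.reversible} treats a related smooth example. Section~\ref{ss.blenders} determines exactly which pairs of measures on two overlapping affine blenders are linked. Not all are.

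The idea of following $\mu^-$, then $\mu^+$, and coming back along a strong manifold is taken from \cite{BDG}. There the orbit is built around the heteroclinic point in (r3), and uniform hyperbolicity controls its ends. A link offers neither, and its orbits may alternate between the two measures at many scales. We extract suitable pieces from them by matching brackets, as in Krieger's Dyck shift \cite{Kri}, together with a maximal inequality. We close these pieces by a degree argument applied to a boundary value problem of Shilnikov type \cite{Shi}. The long excursions in the proof of Theorem~\ref{t.C} are a version of the neutral blocks of Buzzi, Crovisier, and Sarig \cite{BCS}. They are concatenated with Gan's shadowing lemma \cite{Gan}, and the entropy count follows Katok \cite{Kat}.

We do not address the questions in \cite{BDG} about continuations of measures. Our results also leave the following open.

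\begin{question}
Is the bound \eqref{e.entropy} optimal?
\end{question}

\begin{question}
In co-index at least two and without returns, which subsets of $(\mu^-,\mu^+)$ can be its intersection with $\cE(\Lambda)$?
\end{question}

Section~\ref{s.def} defines returns and reduces Theorems~\ref{t.A} and~\ref{t.B} to one statement, which is proved in Section~\ref{s.acc}. Section~\ref{s.five} proves Theorem~\ref{t.C}, except for the realization of the five cases. That is done in Section~\ref{s.ex}, with the other examples.

\section{Links and returns between measures}\label{s.def}

From now on $f$ is a $C^1$ diffeomorphism of a closed Riemannian manifold $M$ with distance $d$, and $\Lambda$ is a compact invariant set. We metrize the weak$\ast$ topology by a distance $D\le1$ that comes from a norm. We write $S_n\phi=\sum_{i=0}^{n-1}\phi\circ f^i$, and $\seg xn$ for the orbit segment from $x$ to $f^n(x)$. The conorm of a linear map $A$ is $m(A)=\|A^{-1}\|^{-1}$.

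An invariant splitting $T_\Lambda M=E\oplus F$ is \emph{dominated} if $\|Df^N|_E\|<\frac12m(Df^N|_F)$ on $\Lambda$ for some $N$. We fix a compact neighborhood $U_0$ of $\Lambda$ so small that the splittings under consideration extend, with the same properties, to the maximal invariant set $\Lambda'$ in $U_0$. For an invariant measure $\nu$ on $\Lambda'$ let
\[
 \lambda_E(\nu)\eqdef\lim_{n\to\infty}\frac1n\int\log\|Df^n|_E\|\,d\nu,\qquad
 \lambda_F(\nu)\eqdef\lim_{n\to\infty}\frac1n\int\log m(Df^n|_F)\,d\nu .
\]
These numbers are affine in $\nu$. For ergodic $\nu$ they are the largest Lyapunov exponent in $E$ and the smallest one in $F$.

Let $\mu^\pm$ be ergodic measures on $\Lambda$ with $\lambda_E(\mu^-)<0<\lambda_F(\mu^+)$. Put
\begin{equation}\label{e.W}
\begin{split}
 W^E(y)&\eqdef\Big\{z\colon\limsup_{n\to\infty}\tfrac1n\log d(f^n(z),f^n(y))\le\lambda_E(\mu^-)\Big\},\\
 W^F(x)&\eqdef\Big\{z\colon\limsup_{n\to\infty}\tfrac1n\log d(f^{-n}(z),f^{-n}(x))\le-\lambda_F(\mu^+)\Big\}.
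\end{split}
\end{equation}
By \cite[Proposition 8.9]{ABC}, for $\mu^-$-almost every $y$ the set $W^E(y)$ is an immersed $C^1$ manifold tangent to $E(y)$. It does not change if $\lambda_E(\mu^-)$ is replaced by any number between $\lambda_E(\mu^-)$ and $\min\{0,\lambda_F(\mu^-)\}$. The symmetric statement holds for $W^F(x)$ and $\mu^+$-almost every $x$. If $F$ is uniformly expanding, $W^F(x)$ is the usual strong unstable manifold.

\begin{definition}[Return]\label{d.return}
The measure $\mu^+$ \emph{returns to $\mu^-$ along $E\oplus F$} if $\lambda_E(\mu^-)<0<\lambda_F(\mu^+)$ and, for every neighborhood $U$ of $\Lambda$, there are Borel sets $A^\pm$ with $\mu^\pm(A^\pm)>0$ and the following property. For all $x\in A^+$ and $y\in A^-$, the set $W^F(x)\cap W^E(y)$ contains a point whose orbit lies in $U$.
\end{definition}

In the partially hyperbolic case with one-dimensional center we use an adapted metric \cite{Gou} and write $\varphi\eqdef\log\|Df|_{E^\rc}\|$, so that $\chi^\rc(\nu)=\int\varphi\,d\nu$. For $a>0$ consider the compact set of \emph{Pliss points}
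\begin{equation}\label{e.Pliss}
 P_a\eqdef\{y\in\Lambda'\colon S_n\varphi(y)\le-an\text{ for every }n\ge0\}.
\end{equation}
An ergodic measure $\eta$ with $\chi^\rc(\eta)<-a$ has $\eta(P_a)>0$. Indeed, $S_n\varphi+an\to-\infty$ almost everywhere, and the orbit is in $P_a$ when this sequence attains its maximum.

\begin{lemma}\label{l.return}
In the setting of Theorem~\ref{t.A}, the first inclusion in \eqref{e.R} gives a return along $(E^\rss\oplus E^\rc)\oplus E^\ruu$. The second gives a return along $E^\rss\oplus(E^\rc\oplus E^\ruu)$.
\end{lemma}

\begin{proof}
The second assertion is the first one for $f^{-1}$. To prove the first, let $0<a<|\chi^\rc(\mu^-)|$. For small $r$, each $y\in P_a$ has a stable disk $W^\rs_r(y)$ of radius $r$ tangent to $E^\rss\oplus E^\rc$ at $y$. These disks vary continuously in the $C^1$ topology, and their iterates shrink at a uniform exponential rate \cite[Section 8.2]{ABC}. Given an open set $U\supset\Lambda$, take $r$ so small that $U$ contains the forward iterates of $W^\rs_r(y)$ for $y\in P_a\cap\Lambda$ and the backward iterates of $W^\ruu_r(w)$ for $w\in\Lambda$.

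Fix $y_0\in\supp(\mu^-|_{P_a})$. By \eqref{e.R} there are $x_0\in\supp\mu^+$ and $w\in\Lambda\cap W^\ruu(x_0)$ so close to $y_0$ that the open disks $W^\ruu_r(w)$ and $W^\rs_r(y_0)$ meet transversely at a point $z_0$. The orbit of $z_0$ lies in $U$. Choose $n\ge0$ with $f^{-n}(z_0)\in W^\ruu_r(f^{-n}(x_0))$.

Let $A^+$ be a small neighborhood of $x_0$ in $\Lambda$, and let $A^-$ be a small neighborhood of $y_0$ in $P_a\cap\Lambda$. They have positive measure. For $x\in A^+$ and $y\in A^-$, the disk $f^n(W^\ruu_r(f^{-n}(x)))$ meets $W^\rs_r(y)$ at a point $z$ so close to $z_0$ that $z,\dots,f^{-n}(z)\in U$. By the choice of $r$, the whole orbit of $z$ lies in $U$. After removing null sets from $A^\pm$, the two disks are contained in $W^F(x)$ and $W^E(y)$.
\end{proof}

\begin{remark}[Comparison with rich cycles]\label{r.rich}
Three orbits suffice to obtain (b) from Theorem~\ref{t.A}. Suppose that $\Lambda$ meets each of the sets
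\[
 W^\ruu(\supp\mu^+)\cap W^\rs(\mu^-),\quad W^\ru(\mu^+)\cap W^\rss(\supp\mu^-),\quad W^\ru(\mu^-)\cap W^\rs(\mu^+).
\]
The forward orbit of a point in the first set accumulates on all of $\supp\mu^-$, which gives the first inclusion in \eqref{e.R}. The second set gives the other one. A point $p$ in the third set gives \eqref{e.link} with $p_k=p$, $s'=1$, and $s''=0$. In a rich cycle, the first two points come from (r2) applied to generic points, and the third from (r3). (As in the proofs in \cite{BDG}, the $\mu^-$-generic point in (r3) is generic for backward time.) So Theorem~\ref{t.A} contains \cite[Theorem 2.5]{BDG}.
\end{remark}

The main step concerns a single dominated splitting. It puts no restriction on the dimensions, and the measures need not be hyperbolic.

\begin{theorem}\label{t.main}
Let $E\oplus F$ be a dominated splitting over $\Lambda$, and let $\mu^\pm$ be distinct ergodic measures on $\Lambda$. Assume that $\mu^-$ is linked to $\mu^+$ near $\Lambda$ and that $\mu^+$ returns to $\mu^-$ along $E\oplus F$. Then every $\nu_s$ with $\lambda_E(\nu_s)<0<\lambda_F(\nu_s)$ is the limit of measures supported on hyperbolic periodic orbits that approach $\Lambda$ and have stable bundle $E$.
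\end{theorem}

\begin{proof}[Proof of Theorems~\ref{t.A} and~\ref{t.B}]
By Lemma~\ref{l.return}, Theorem~\ref{t.A} follows from Theorem~\ref{t.B} with $c=1$. Clearly (b) implies (a). Assume (a), and let $\eta_k\to\nu_s$, $0<s<1$, be ergodic measures whose supports approach $\Lambda$. Points $p_k\in\supp\eta_k\cap W^\rs(\eta_k)\cap W^\ru(\eta_k)$ and large times $n_k$ satisfy \eqref{e.link} with $s'=s''=s$. This gives (c).

Assume (c). For $1\le j\le c$, the exponent $\chi_j(s)=\int\log\|Df|_{E_j}\|\,d\nu_s$ is affine in $s$, and $\chi_j(1)<0<\chi_j(0)$. So for all but $c$ values of $s$ none of the numbers $\chi_1(s)<\dots<\chi_c(s)$ vanishes. For such an $s$, let $j$ be the number of negative ones, $E=E_0\oplus\dots\oplus E_j$, and $F=E_{j+1}\oplus\dots\oplus E_{c+1}$. Both $\mu^\pm$ have negative exponents in $E_0$ and positive ones in $E_{c+1}$, so $\lambda_E(\nu_s)<0<\lambda_F(\nu_s)$. By Theorem~\ref{t.main}, $\nu_s\in\cP(\Lambda)$. Since $\cP(\Lambda)$ is closed, (b) follows.
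\end{proof}

Consider the partially hyperbolic diffeomorphisms with one-dimensional center, robustly minimal strong foliations, and saddles of both indices. By \cite[Theorem 1]{BZ} and the discussion preceding it, they contain a $C^1$ open and dense subset $\widetilde{\mathcal V}(M)$ with two properties. Every ergodic measure is a limit of hyperbolic periodic measures, and the closures $\cP^-$ and $\cP^+$ of the periodic measures with negative and with positive central exponent are convex.

\begin{corollary}\label{c.dense}
Let $f\in\widetilde{\mathcal V}(M)$. Periodic measures are dense among the invariant ones if and only if every periodic measure with negative central exponent is linked to every periodic measure with positive central exponent.
\end{corollary}

\begin{proof}
Necessity is the implication from (a) to (c). For sufficiency, finite convex combinations $\nu$ of hyperbolic periodic measures with $\chi^\rc(\nu)\ne0$ are dense among the invariant measures. Suppose that $\chi^\rc(\nu)<0$; the other case is symmetric. By \cite[Proposition A.1]{BDG}, $\nu$ is a convex combination of measures of negative exponent, each lying on a segment between periodic measures with exponents of opposite signs. These belong to $\cP^-$ by Theorem~\ref{t.A}. Hence so does $\nu$.
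\end{proof}

\section{Accumulation of segments of linked measures}\label{s.acc}

This section proves Theorem~\ref{t.main}. In Section~\ref{ss.valleys} we extract from a link orbit segments along which $\mu^-$ prevails at the beginning and $\mu^+$ at the end. Section~\ref{ss.charts} describes the orbits near such a segment, and Section~\ref{ss.end} finds a periodic one among them.

\subsection{Birkhoff averages along a link}\label{ss.valleys}

\begin{proposition}\label{p.valley}
Let $\mu^-$ be linked to $\mu^+$ near $\Lambda$. Let $s\in(0,1)$ be rational, and let $X^\pm$ be Borel sets with $\mu^\pm(X^\pm)=1$. Then there are segments $\seg{y_k}{m_k}$, with $m_k\to\infty$ and endpoints $x_k=f^{m_k}(y_k)$, whose full orbits approach $\Lambda$ and such that:
\begin{itemize}[leftmargin=0.9cm]
\item[\rm(v1)] $y_k\to y\in X^-$ and $x_k\to x\in X^+$;
\item[\rm(v2)] if $i_k\le m_k$ and $i_k\to\infty$ along a subsequence, then along it every limit point of $\fB_{i_k}(y_k)$ lies in $[\mu^-,\nu_s]$ and every limit point of $\fB_{-i_k}(x_k)$ lies in $[\nu_s,\mu^+]$.
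\end{itemize}
In particular, taking $i_k=m_k$, we have $\fB_{m_k}(y_k)\to\nu_s$.
\end{proposition}

\begin{proof}
Write $s=q^+/q$, where $q=q^-+q^+$ and $q^\pm$ are positive integers. With $s',s''$ as in \eqref{e.link}, put $b=\min\{s',1-s''\}$ and $\delta=b/(8q)$.

\smallskip\noindent\textbf{Step 1: blocks.}
By the theorems of Birkhoff and Egorov, there are compact sets $K^\pm\subset X^\pm$ with $\mu^\pm(K^\pm)>1-\delta$ and positive numbers $\varepsilon_L\to0$ with the following properties for every $L\ge1$. First,
\[
 D(\fB_L(y),\mu^-)<\varepsilon_L\ \text{ for }y\in K^-,\qquad D(\fB_{-L}(x),\mu^+)<\varepsilon_L\ \text{ for }x\in K^+ .
\]
Second, $\mu^\pm(T^\pm_L)>1-\varepsilon_L$, where $T^\pm_L$ is the open set
\[
 T_L^\pm\eqdef\big\{z\colon D(\fB_L(z),\mu^\pm)<\varepsilon_L\text{ and }D(\fB_L(f^L(z)),\mu^\pm)<\varepsilon_L\big\}.
\]
The sets
\[
\begin{split}
 G^-_L&\eqdef\{z\colon d(z,K^-)<1/L,\ D(\fB_i(z),\mu^-)<\varepsilon_i\text{ for }1\le i\le L\},\\
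 G^+_L&\eqdef\{z\colon d(z,K^+)<1/L,\ D(\fB_{-i}(z),\mu^+)<\varepsilon_i\text{ for }1\le i\le L\}
\end{split}
\]
are open neighborhoods of $K^-$ and $K^+$.

Let $L$ be so large that $2\varepsilon_L<D(\mu^-,\mu^+)$. A \emph{block} is a segment $\seg zL$. It is \emph{negative} if $z\in T^-_L$, \emph{positive} if $z\in T^+_L$, and \emph{unsigned} otherwise. By the definition of $T^\pm_L$, consecutive blocks never have opposite signs. A block is \emph{anchored} if it is negative and starts in $G^-_L$, or is positive and ends in $G^+_L$. The initial points of unsigned blocks and of unanchored blocks form two closed sets. For every measure in $[\mu^-,\mu^+]$, they have mass less than $\varepsilon_L$ and $\delta+\varepsilon_L$, respectively.

\smallskip\noindent\textbf{Step 2: cutting the link into blocks.}
For each $L$ choose a term $(p,n)=(p_k,n_k)$ of \eqref{e.link}, with $k\ge L$ and $n\ge L^2$, such that $\fB_{2n}(f^{-n}(p))$ satisfies the same two bounds. Put $N=n/L$. Below, $o(1)$ refers to $L\to\infty$.

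Sort the blocks $\seg{f^i(p)}{L}$, $-n\le i<n$, by the class of $i$ modulo $L$. Fewer than half of the classes contain more than $4\varepsilon_LN$ unsigned blocks. Fewer than half contain more than $4(\delta+\varepsilon_L)N$ unanchored blocks. Fix a class with neither defect. Its blocks form a string of consecutive blocks. By \eqref{e.link}, this string has $(s'+o(1))N$ negative blocks with $i<0$ and $(1-s''+o(1))N$ positive blocks with $i\ge0$.

Call an interval of the string \emph{bad} if its proportion of unsigned blocks exceeds $\sqrt{\varepsilon_L}$. Call a block \emph{exposed} if it is the first or the last block of a bad interval. Select a bad interval that starts as far left as possible, and repeat this to its right. The selected intervals are disjoint, so their total length is at most $4\sqrt{\varepsilon_L}N$. They contain the first block of every bad interval. The same argument applies to last blocks, so at most $8\sqrt{\varepsilon_L}N$ blocks are exposed.

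\smallskip\noindent\textbf{Step 3: matching.}
Write $q^-$ opening brackets for each negative block and $q^+$ closing brackets for each positive block, and match the brackets in the usual way. If an opening bracket is unmatched, then every later closing bracket is matched. Hence either all opening brackets with $i<0$ are matched, or all closing brackets with $i\ge0$ are. So there are at least $(b-o(1))N$ matched pairs. At most $q(4\delta+o(1))N=(b/2+o(1))N$ of them involve a block that is unanchored or exposed.

For large $L$ we can therefore choose a matched pair whose two blocks are anchored and not exposed. Let $\seg{y_L}{m_L}$ run from the start of the first of these blocks to the end $x_L$ of the second. Then $m_L\ge L$, $y_L\in G^-_L$, and $x_L\in G^+_L$. As $K^\pm$ are compact, (v1) holds along a subsequence.

\smallskip\noindent\textbf{Step 4: proof of (v2).}
Let $i=i_L\le m_L$ tend to infinity, and put $u=\lceil i/L\rceil$. Passing to a subsequence, we are in one of three cases.

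If $u=1$, then $D(\fB_i(y_L),\mu^-)<\varepsilon_i\to0$, because $y_L\in G^-_L$.

Suppose that $u\ge2$ is constant. The first block is not exposed, so for large $L$ none of the first $u$ blocks is unsigned. Hence they are all negative, and $\fB_{uL}(y_L)\to\mu^-$. Since $\fB_i(y_L)\le2\fB_{uL}(y_L)$, every limit point of $\fB_i(y_L)$ is an invariant probability bounded by $2\mu^-$. By ergodicity it equals $\mu^-$.

Suppose that $u\to\infty$. Let $N^-$ and $N^+$ count the negative and the positive blocks among the first $u$. Again because the first block is not exposed, $N^-+N^+\ge(1-\sqrt{\varepsilon_L})u$. So $\fB_i(y_L)$ is at distance $o(1)$ from $\nu_t$, where $t=N^-/(N^-+N^+)$. Every closing bracket enclosed by the chosen pair is matched with an earlier enclosed opening bracket. Allowing for the last block, we get $q^+N^+\le q^-N^-+q$. This says that $t\ge s-1/(N^-+N^+)$, so all limit points lie in $[\mu^-,\nu_s]$.

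The assertion about $\fB_{-i}(x_L)$ follows in the same way, reading the string from right to left.
\end{proof}

\subsection{Orbits near a quasi-hyperbolic segment}\label{ss.charts}

Assume the hypotheses of Theorem~\ref{t.main}. Its condition on $s$ is open and its conclusion passes to limits, so we may take $s\in(0,1)$ rational.

\begin{lemma}\label{l.norm}
There are continuous functions $\alpha<\beta$ on $\Lambda'$ and continuous norms $|\cdot|$ on $E$ and $F$ such that, for nonzero $u\in E(x)$ and $v\in F(x)$,
\[
 |Df(u)|<e^{\alpha(x)}|u|,\qquad |Df(v)|>e^{\beta(x)}|v| .
\]
Moreover, $\int\alpha\,d\nu<0$ for $\nu\in[\mu^-,\nu_s]$ and $\int\beta\,d\nu>0$ for $\nu\in[\nu_s,\mu^+]$.
\end{lemma}

\begin{proof}
For large $N$, the functions $\alpha_0=\frac1N\log\|Df^N|_E\|$ and $\beta_0=\frac1N\log m(Df^N|_F)$ satisfy $\alpha_0<\beta_0$ and the integral inequalities. So do $\alpha=\alpha_0+\varepsilon$ and $\beta=\beta_0-\varepsilon$ for small $\varepsilon>0$. Cutting an orbit into pieces of length $N$ and averaging over the $N$ ways of doing so gives
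\[
 \log\|Df^n|_E\|\le S_n\alpha_0+\mathrm{const},\qquad \log m(Df^n|_F)\ge S_n\beta_0-\mathrm{const}.
\]
Hence the series
\[
 |u|^2\eqdef\sum_{n\ge0}e^{-2S_n\alpha(x)}\|Df^n(u)\|^2,\qquad
 |v|^2\eqdef\sum_{n\ge0}e^{2S_n\beta(f^{-n}(x))}\|Df^{-n}(v)\|^2
\]
converge uniformly on unit vectors. They satisfy $|Df(u)|^2=e^{2\alpha(x)}(|u|^2-\|u\|^2)$ and $|Df(v)|^2=e^{2\beta(x)}|v|^2+\|Df(v)\|^2$.
\end{proof}

Put $|u+v|=\max\{|u|,|v|\}$. Using a bump function, we extend the local expressions $\exp_{f(x)}^{-1}\circ f\circ\exp_x$, $x\in\Lambda'$, from balls $\{|w|\le r_0\}$ to $C^1$ diffeomorphisms $g_x\colon T_xM\to T_{f(x)}M$ that depend continuously on $x$. Taking $r_0$ small, $Dg_x$ is as close as we wish to $Df(x)$ on all of $T_xM$. We write $g$ for the resulting bundle map.

An \emph{$E$-graph} is the graph of a $\frac12$-Lipschitz map $E(x)\to F(x)$, and $F$-graphs are defined symmetrically. For small $r_0$, the graph transform has the following standard properties, see \cite[Section 5]{HPS}.
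\begin{itemize}[leftmargin=0.9cm]
\item[(g1)] The map $g_x$ sends each $F$-graph onto an $F$-graph and multiplies distances on it by at least $e^{\beta(x)}$. The map $g_x^{-1}$ sends each $E$-graph onto an $E$-graph and multiplies distances on it by at least $e^{-\alpha(x)}$.
\item[(g2)] There are $g$-invariant families of $C^1$ $E$-graphs $\widehat W^E(x)$ and $F$-graphs $\widehat W^F(x)$ through $0$, tangent there to $E(x)$ and $F(x)$. They depend continuously on $x$ in the $C^1$ topology on compact sets.
\end{itemize}
We also use an elementary fact.
\begin{itemize}[leftmargin=0.9cm]
\item[(g3)] An $F$-graph through $\xi$ and an $E$-graph through $\zeta$ meet at exactly one point $w$, and $\max\{|w-\xi|,|w-\zeta|\}\le2|\xi-\zeta|$.
\end{itemize}
The point $w$ is given by the contraction principle. If, say, $\rho=|w-\xi|\ge|w-\zeta|$, then the $F$-components of $w-\xi$ and $w-\zeta$ have norms $\rho$ and at most $\rho/2$. This gives the inequality.

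\begin{lemma}\label{l.cross}
Let $C,\lambda,R>0$. Let $\seg ym$ be a segment in $\Lambda'$, with endpoint $x$, such that
\begin{equation}\label{e.qh}
 S_i\alpha(y)\le C-\lambda i\quad\text{and}\quad S_i\beta(f^{-i}(x))\ge\lambda i-C\qquad\text{for }0\le i\le m .
\end{equation}
For $\xi\in\widehat W^E(y)$ and $\zeta\in\widehat W^F(x)$ of norm at most $R$, there is a unique $g$-orbit $w_0,\dots,w_m$ with $w_0\in\xi+F(y)$ and $w_m\in\zeta+E(x)$. It depends continuously on $(\xi,\zeta)$, and
\begin{gather}
 |w_i|\le3e^CR\,\big(e^{-\lambda i}+e^{-\lambda(m-i)}\big),\label{e.middle}\\
 \max\{|w_0-\xi|,|w_m-\zeta|\}\le4e^{2C}R\,e^{-\lambda m}.\label{e.ends}
\end{gather}
\end{lemma}

\begin{proof}
The point $w_i$ must be the intersection of the $F$-graph $g^i(\xi+F(y))$ and the $E$-graph $g^{i-m}(\zeta+E(x))$. These intersections form an orbit. The two graphs contain $\xi_i=g^i(\xi)$ and $\zeta_i=g^{i-m}(\zeta)$, respectively. By (g1), (g2), and \eqref{e.qh},
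\[
 |\xi_i|\le e^{C-\lambda i}R,\qquad|\zeta_i|\le e^{C-\lambda(m-i)}R .
\]
Now (g3) gives $|w_i|\le|\xi_i|+2|\xi_i-\zeta_i|$, and hence \eqref{e.middle}. It also gives $|w_m-\xi_m|\le4e^CR$, while $|w_0-\xi|\le e^{C-\lambda m}|w_m-\xi_m|$ by (g1). The bound for $|w_m-\zeta|$ is symmetric. Finally, $(\xi,\zeta)\mapsto w_0$ is bounded and has a closed graph, so it is continuous.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.main}}\label{ss.end}

Fix an open neighborhood $U\subset U_0$ of $\Lambda$. We look for periodic orbits in $U$. Take $A^\pm$ from Definition~\ref{d.return}. Let $X^\pm$ be the set of points of $\Lambda\cap W^\rs(\mu^\pm)\cap W^\ru(\mu^\pm)$ whose orbit meets $A^\pm$. It has full $\mu^\pm$-measure. Let $\seg{y_k}{m_k}$, $x_k$, $y$, and $x$ be given by Proposition~\ref{p.valley}. We may assume that all these segments lie in $\Lambda'$.

\begin{claim}\label{cl.qh}
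The segments $\seg{y_k}{m_k}$ satisfy \eqref{e.qh} with $C$ and $\lambda$ independent of $k$.
\end{claim}

\begin{proof}
Take $\lambda>0$ such that $\int\alpha\,d\nu<-\lambda$ on $[\mu^-,\nu_s]$ and $\int\beta\,d\nu>\lambda$ on $[\nu_s,\mu^+]$. Suppose that $S_{i_k}\alpha(y_k)+\lambda i_k\to\infty$ along a subsequence, with $i_k\le m_k$. Then $i_k\to\infty$, and every limit point $\nu$ of $\fB_{i_k}(y_k)$ has $\int\alpha\,d\nu\ge-\lambda$. This contradicts (v2). The argument for $\beta$ is the same.
\end{proof}

The families \eqref{e.W} are invariant, and the orbits of $x$ and $y$ meet $A^+$ and $A^-$. So there are $j\in\bZ$ and points
\[
 z^+\in W^F(x),\qquad z^-=f^j(z^+)\in W^E(y)
\]
whose common orbit lies in $U$, and hence in $\Lambda'$.

\begin{claim}\label{cl.plaque}
There are $\xi^*\in\widehat W^E(y)$ and $\zeta^*\in\widehat W^F(x)$ such that, for all large $n$,
\begin{equation}\label{e.plaque}
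 f^n(z^-)=\exp(g^n(\xi^*)),\qquad f^{-n}(z^+)=\exp(g^{-n}(\zeta^*)).
\end{equation}
\end{claim}

\begin{proof}
From some time $n_0$ on, the vectors $\omega_n=\exp_{f^n(y)}^{-1}(f^n(z^-))$ form a $g$-orbit. Their exponential growth rate is at most $\lambda_E(\mu^-)\le\int\alpha\,d\mu^-$. Let $(\xi_n)$ be the $g$-orbit of the point $\xi_{n_0}$ of $\widehat W^E(f^{n_0}(y))$ with $\xi_{n_0}-\omega_{n_0}\in F$. Since $y\in W^\rs(\mu^-)$, (g1) shows that its growth rate is also at most $\int\alpha\,d\mu^-$. If $\xi_{n_0}\ne\omega_{n_0}$, then by (g1) the rate of $|\xi_n-\omega_n|$ is at least $\int\beta\,d\mu^->\int\alpha\,d\mu^-$, which is impossible. So we can take $\xi^*=g^{-n_0}(\omega_{n_0})$. The vector $\zeta^*$ is found symmetrically.
\end{proof}

Fix $R>\max\{|\xi^*|,|\zeta^*|\}$. Then fix $\ell$ so large that:
\begin{itemize}[leftmargin=0.9cm]
\item[(i)] $T\eqdef2\ell+j>0$, and \eqref{e.plaque} holds for $n=\ell$;
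\item[(ii)] $6e^CRe^{-\lambda\ell}<r_0$, and $\exp$ maps into $U$ all vectors of at most this norm based in some neighborhood of $\Lambda$ in $\Lambda'$;
\item[(iii)] the image under $f^T$ of a small piece of $\exp\widehat W^F(f^{-\ell}(x))$ around $f^{-\ell}(z^+)$ is transverse to $\exp\widehat W^E(f^\ell(y))$ at $f^\ell(z^-)$.
\end{itemize}
To obtain (iii), note that $g^{-\ell}(\zeta^*)$ and $g^\ell(\xi^*)$ tend to zero. By (g2), as $\ell\to\infty$ the tangent spaces of the two disks become arbitrarily close to $F(f^{-\ell}(z^+))$ and $E(f^\ell(z^-))$. The cone field $\{u+v\colon|u|\le|v|\}$ over $\Lambda'$ is forward invariant. So it contains the image of the first tangent space under $Df^T$, and it meets the second only at $0$.

Identify $E(y_k)$ with $E(y)$, and $F(x_k)$ with $F(x)$, by local trivializations. Given $(u,v)\in E(y)\times F(x)$, let $\xi_k(u)\in\widehat W^E(y_k)$ and $\xi(u)\in\widehat W^E(y)$ be the points over $u$. Define $\zeta_k(v)$ and $\zeta(v)$ likewise. Let $(u^*,v^*)$ correspond to $(\xi^*,\zeta^*)$, and let $B$ be a small closed ball around it. For large $k$ and $(u,v)\in B$, apply Lemma~\ref{l.cross} to $\seg{y_k}{m_k}$, $\xi_k(u)$, and $\zeta_k(v)$, and put
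\[
 \gamma^-_k(u,v)\eqdef\exp(w_\ell),\qquad\gamma^+_k(u,v)\eqdef\exp(w_{m_k-\ell}).
\]
By \eqref{e.middle} and (ii), the points $\exp(w_i)$, $\ell\le i\le m_k-\ell$, form an orbit segment of $f$ in $U$. Thus $\gamma^+_k=f^{m_k-2\ell}\circ\gamma^-_k$. By \eqref{e.ends} and (g2), the continuous maps $\gamma^\pm_k$ converge uniformly on $B$ to the $C^1$ maps
\[
 \gamma^-(u,v)=\exp(g^\ell(\xi(u))),\qquad\gamma^+(u,v)=\exp(g^{-\ell}(\zeta(v))).
\]

In a chart around $f^\ell(z^-)$, the map $f^T\circ\gamma^+-\gamma^-$ vanishes at $(u^*,v^*)$ by (i). Its derivative there is invertible by (iii). By the stability of the Brouwer degree, for large $k$ the map $f^T\circ\gamma^+_k-\gamma^-_k$ has a zero $(u_k,v_k)$, with $(u_k,v_k)\to(u^*,v^*)$. The point $\gamma^-_k(u_k,v_k)$ is then fixed by $f^{m_k-2\ell+T}$.

Its orbit consists of the segment above and of $T$ further iterates, which converge to a piece of the orbit of $z^+$. So it lies in $U$ for large $k$. Let $\mu_k$ be its invariant measure. The numbers $\ell$ and $T$ are fixed, and the right-hand side of \eqref{e.middle} has a sum over $i$ that is bounded independently of $k$. Hence $D(\mu_k,\fB_{m_k}(y_k))\to0$, and $\mu_k\to\nu_s$. In particular $\int\alpha\,d\mu_k<0<\int\beta\,d\mu_k$ for large $k$, so the orbit is hyperbolic with stable bundle $E$. As $U$ was arbitrary, the theorem follows.\qed

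\section{The accumulated part of a segment}\label{s.five}

We now take $\Lambda$ and $\mu^\pm$ as in Theorem~\ref{t.C}, and write $\nu^0=\nu_{s_0}$. Note that $\chi^\rc(\nu_s)<0$ exactly when $s>s_0$.

\begin{proposition}\label{p.half}
Suppose that $\nu_s\in\cE(\Lambda)$ for some $s\in(s_0,1)$. Let $t\in(s_0,s)$ and $\theta\in(0,1)$. Then $\nu=\theta\mu^-+(1-\theta)\nu_t$ belongs to $\cP(\Lambda)$. It is also the limit of hyperbolic ergodic measures whose supports approach $\Lambda$ and whose entropies have lower limit at least $\theta h(\mu^-)$.
\end{proposition}

For the proof, fix ergodic measures $\eta_k\to\nu_s$ on $\Lambda'$ whose supports approach $\Lambda$. Let $a=-\chi^\rc(\nu_t)>0$, $\psi=\varphi+a$, and $P=P_a$ as in \eqref{e.Pliss}. Then $\int\psi\,d\nu_s<0$, and $\nu_t$ is the only measure of the segment for which $\psi$ has zero integral. Moreover $\mu^+(P)=0$, and $\eta_k(P)>0$ for large $k$.

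\subsection{Gan's shadowing lemma}

Every orbit segment starting in $P$ is quasi-hyperbolic in the sense of \cite{Gan} for the splitting $(E^\rss\oplus E^\rc)\oplus E^\ruu$, with a rate that depends only on $a$. This is because the metric is adapted and $E^\ruu$ is uniformly expanding. The main theorem of \cite{Gan} therefore takes the following form.

\begin{theorem}[Gan]\label{t.Gan}
There are $C_0,\delta_0>0$ with the following property. Let $\seg{z_i}{n_i}$, $i\in\bZ$, be segments with $z_i\in P$, $n_i\ge1$, and $d(f^{n_i}(z_i),z_{i+1})\le\delta\le\delta_0$. Then some orbit stays within $C_0\delta$ of their concatenation at all times. If the sequence of segments is periodic, this orbit can be chosen periodic.
\end{theorem}

\subsection{Excursions between Pliss points}

For $y\in P$ let $\tau(y)$ be the first return time to $P$.

\begin{lemma}\label{l.neutral}
If $y\in P$ and $\tau=\tau(y)<\infty$, then $-\|\psi\|_\infty\le S_\tau\psi(y)\le0$.
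\end{lemma}

\begin{proof}
The upper bound holds because $y\in P$. We show by downward induction that $S_{\tau-i}\psi(f^i(y))>0$ for $1\le i<\tau$. As $f^i(y)\notin P$, there is $n\ge1$ with $S_n\psi(f^i(y))>0$. If $i+n\ge\tau$, the claim follows from $f^\tau(y)\in P$. Otherwise it follows from the claim for $i+n$. Hence $S_\tau\psi(y)\ge\psi(y)$.
\end{proof}

\begin{lemma}\label{l.base}
After passing to a subsequence, there is $w\in P$ such that every open ball $B$ around $w$ satisfies $\mu^-(B\cap P)>0$, and $\eta_k(B\cap P)>0$ for large $k$.
\end{lemma}

\begin{proof}
By Kac's formula and Lemma~\ref{l.neutral},
\[
 \int\psi\,d\eta_k=\int_PS_{\tau(y)}\psi(y)\,d\eta_k(y)\ge-\|\psi\|_\infty\,\eta_k(P).
\]
The left-hand side has a negative limit. So a subsequence of the restrictions $\eta_k|_P$ converges to a nonzero measure. This measure is carried by $P$ and bounded by $\nu_s$. As $\mu^+(P)=0$, it is bounded by $\mu^-|_P$. Take $w$ in its support.
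\end{proof}

Let $Y_k$ be the set of points of $\supp(\eta_k|_P)$ whose forward orbit visits $B\cap P$ infinitely often for every open set $B$ with $\eta_k(B\cap P)>0$. It has full $\eta_k$-measure in $P$.

\begin{lemma}\label{l.long}
After passing to a subsequence, there are $y_k\in Y_k$ such that $m_k\eqdef\tau(y_k)\to\infty$ and $\fB_{m_k}(y_k)\to\nu_t$.
\end{lemma}

\begin{proof}
The set $Z_T=\bigcup_{0\le i<T}f^i(P)$ is compact and $\mu^+$-null. So $\limsup_k\eta_k(Z_T)\le s$ for every $T$. Choose $T_k\to\infty$ so slowly that $\limsup_k\eta_k(Z_{T_k})\le s$. Let $Y_k'=Y_k\cap\{\tau>T_k\}$. The excursions from $P$ of length at most $T_k$ lie in $Z_{T_k}$, so
\[
 \kappa_k\eqdef\int_{Y_k'}\tau\,d\eta_k\ge1-\eta_k(Z_{T_k}),\qquad\liminf_k\kappa_k\ge1-s>0 .
\]
Let $\Theta_k$ be the image of the probability $\kappa_k^{-1}\tau\,\eta_k|_{Y'_k}$ under the map $y\mapsto\fB_{\tau(y)}(y)$. It is a probability on the compact space of probability measures on $M$. By Kac's formula, its barycenter is at most $\eta_k/\kappa_k$. Pass to a subsequence along which $\Theta_k\to\Theta$.

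Every measure in $\supp\Theta$ is a limit of measures $\fB_{\tau(y_k)}(y_k)$ with $y_k\in Y'_k$. Hence it is invariant, and by Lemma~\ref{l.neutral} it gives $\psi$ zero integral. The barycenter of $\Theta$ is at most $\nu_s/(1-s)$. So $\Theta$-almost every measure is carried by $W^\rs(\mu^-)\cup W^\rs(\mu^+)$. An invariant measure carried by this set lies in $[\mu^-,\mu^+]$. Therefore $\Theta$-almost every measure equals $\nu_t$, and $\nu_t\in\supp\Theta$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.C}}

\begin{proof}[Proof of Proposition~\ref{p.half}]
Take $w$, $y_k$, and $m_k$ from Lemmas~\ref{l.base} and~\ref{l.long}. We may assume that $y_k$ and $x_k=f^{m_k}(y_k)\in P$ converge. Fix $\varepsilon>0$ and write $h=h(\mu^-)$. By the Brin--Katok theorem \cite{BK}, there is $\rho>0$ such that for $\mu^-$-almost every $z$ the Bowen balls satisfy
\begin{equation}\label{e.BK}
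 \mu^-(B_n(z,\rho))\le e^{-n(h-\varepsilon)}\quad\text{for all large }n .
\end{equation}
One value of $\rho$ works for almost all $z$ because the lower local entropy at scale $\rho$ does not increase along orbits, and so is almost everywhere constant. Fix $\delta\le\delta_0$ with $2C_0\delta<\rho$, so small that moving each atom of a measure by at most $C_0\delta$ changes it by less than $\varepsilon$.

Let $B$ be the open ball of radius $\delta/2$ around $w$. A \emph{loop} is a finite string of segments that begins and ends in $B$, such that each segment starts in $P$ and all jumps are at most $\delta$. Theorem~\ref{t.Gan} applies to any concatenation of loops.

\smallskip\noindent\textbf{A loop close to $\nu_t$.}
Fix $k_0$ such that $\eta_{k_0}(B\cap P)>0$ and, for $k\ge k_0$, the support of $\eta_k$ is within $\delta$ of $\Lambda$, $d(y_k,y_{k_0})<\delta/2$, and $d(x_k,x_{k_0})<\delta$. Since $y_{k_0}\in Y_{k_0}$, its forward orbit contains a segment from $B\cap P$ to the $\delta/2$-ball around $y_{k_0}$. It also contains a segment from $x_{k_0}$ to $B$. Placing $\seg{y_k}{m_k}$ between these two fixed segments gives a loop. For large $k$ its empirical measure is $\varepsilon$-close to $\nu_t$. Fix such a loop, and let $m$ be its length.

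\smallskip\noindent\textbf{Many loops close to $\mu^-$.}
Take $Z\subset B\cap P\cap\Lambda$ with $\mu^-(Z)>0$ on which \eqref{e.BK} and $D(\fB_n(z),\mu^-)<\varepsilon$ hold from a uniform time on. By ergodicity, $\mu^-(Z\cap f^{-n}(B))\ge\frac12\mu^-(Z)\mu^-(B)$ for arbitrarily large $n$. For one large such $n$, a maximal $(n,\rho)$-separated subset of $Z\cap f^{-n}(B)$ has at least $e^{n(h-2\varepsilon)}$ points, by \eqref{e.BK}. Each of its points $z$ gives a loop $\seg zn$.

\smallskip\noindent\textbf{Concatenation.}
Choose integers $i,j\ge1$ with $|in/N-\theta|<\varepsilon$, where $N=in+jm$. Consider all bi-infinite concatenations in which $i$ freely chosen loops of the second kind alternate with $j$ copies of the first loop. Let $\Gamma_0$ be the set of points whose orbit stays within $C_0\delta$ of one of them. It is compact and $f^N$-invariant. By Theorem~\ref{t.Gan} every concatenation is shadowed, and $\Gamma_0$ contains a periodic point.

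Let $\Gamma=\bigcup_{0\le l<N}f^l(\Gamma_0)$. It lies within $(C_0+1)\delta$ of $\Lambda$. Different choices of loops give orbits that are $(\rho-2C_0\delta)$-separated. So the topological entropy of $f|_\Gamma$ is at least $(in/N)(h-2\varepsilon)$. Moreover, $D(\fB_N(z),\nu)\le3\varepsilon$ for every $z\in\Gamma_0$, and hence every ergodic measure on $\Gamma$ is within $3\varepsilon$ of $\nu$. For small $\varepsilon$ and $\delta$ these measures live on $\Lambda'$ and have negative central exponent, so they are hyperbolic. Apply the variational principle on $\Gamma$, and let $\varepsilon$ and $\delta$ tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
Suppose that $\cE(\Lambda)$ meets $(\mu^-,\nu^0)$. Letting $t\to s_0$ in Proposition~\ref{p.half}, we obtain its conclusions for every $\nu=\theta\mu^-+(1-\theta)\nu^0$ with $0<\theta<1$. Here $\theta=\chi^\rc(\nu)/\chi^\rc(\mu^-)$, which gives \eqref{e.entropy}. As $\cP(\Lambda)$ is closed, it contains $[\mu^-,\nu^0]$. The same argument for $f^{-1}$ applies to $(\nu^0,\mu^+)$. This leaves only the five sets in the statement. They are realized in Section~\ref{ss.five}.
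\end{proof}

\section{Linked and unlinked measures: examples}\label{s.ex}

Our examples are step skew products $\Phi(\omega,t)=(\sigma(\omega),h_{\omega_0}(t))$ over a full shift $(\Sigma,\sigma)$. As in \cite[Section 5.1]{BDG}, we realize them by diffeomorphisms, replacing the shift by an affine horseshoe whose rates dominate those of the fiber maps. Affine fiber maps are modified outside a large ball to make the fiber compact. Since the horseshoe is locally maximal, orbits that stay near the sets $\Lambda$ below are orbits of $\Phi$.

\subsection{The five cases}\label{ss.five}

Given $u,v\in\bR$, let
\[
 h_0(t)=t/2,\qquad h_1(t)=2t,\qquad h_2(t)=t-u+v .
\]
Let $\mu^-$ and $\mu^+$ be the Dirac measures at $(0^\bZ,0)$ and $(1^\bZ,0)$, so that $\nu^0=\nu_{1/2}$. Let $\Lambda$ consist of these two points and the orbits of $(\dots00.11\dots,0)$ and $(\dots11.200\dots,u)$. The first orbit links $\mu^-$ to $\mu^+$.

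Take an ergodic measure other than $\mu^\pm$ supported near $\Lambda$. Its typical sequences are concatenations of words $0^n1^m2$ with $n$ and $m$ large. Along $0^n1^m$, the fiber coordinate is multiplied by $2^{m-n}$ and goes from near $v$ to near $u$. This imposes the following restrictions.
\[
\begin{array}{c|ccccc}
 (u,v)&(-1,1)&(1,1)&(0,1)&(1,0)&(0,0)\\ \hline
 \text{restriction}&\text{no such word}&m=n&m<n&m>n&\text{none}\\
 \cE(\Lambda)\cap(\mu^-,\mu^+)&\emptyset&\{\nu^0\}&(\mu^-,\nu^0]&[\nu^0,\mu^+)&(\mu^-,\mu^+)
\end{array}
\]
The symbol $0$ has frequency $s$ for $\nu_s$, so the accumulated part is contained in the set in the last row.

For the reverse inclusion, consider periodic orbits over $(0^n1^m2)^\bZ$. They correspond to the solutions of $t=2^{m-n}t-u+v$. In the second case take $m=n$ and $t=1$, and in the fifth take $t=0$. In the third let $n-m\to\infty$, and in the fourth let $m-n\to\infty$. In all four cases $t\to v$ and $2^{m-n}t\to u$. So the orbits approach $\Lambda$ as $n,m\to\infty$, and their measures tend to $\nu_s$ if $n/(n+m)\to s$. This proves the last row and completes the proof of Theorem~\ref{t.C}.

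The first inclusion of \eqref{e.R} holds in the third case, and the second inclusion holds in the fourth. So neither alone is enough for Theorem~\ref{t.A}.

\begin{remark}[Higher co-index]\label{r.higher}
Take the fiber $\bR^c$, with $h_0=\diag(a_1,\dots,a_c)$ and $h_1=\diag(b_1,\dots,b_c)$, where $0<a_1<\dots<a_c<1<b_1<\dots<b_c$. Replace $h_2$ by $c+1$ translations, the $i$-th of which sends $u_i=e_{i+1}+\dots+e_c$ to $v_i=e_1+\dots+e_i$, $0\le i\le c$. Let $\Lambda$ contain the linking orbit and the $c+1$ returning orbits. The coordinate axes give a dominated splitting over $\Lambda$, and Theorem~\ref{t.B} gives (b).

Now delete the $j$-th returning orbit. An orbit near $\Lambda$ cannot use a return $i>j$ and next a return $i'<j$. Indeed, both $a_j^nb_j^m$ and $a_{j+1}^nb_{j+1}^m$ would be close to $1$, which is impossible for large $n,m$. So an ergodic measure uses only returns $i>j$ or only returns $i<j$. Its exponent along $e_{j+1}$ is nonpositive in the first case, and its exponent along $e_j$ is nonnegative in the second. Hence $\cE(\Lambda)$ misses those measures of the open segment that have $j$ negative and $c-j$ positive fiber exponents. So each return in Theorem~\ref{t.B} is needed.
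\end{remark}

\subsection{Measures with nonhyperbolic support}\label{ss.reversible}

Use the symbols $\pm1,\pm2$ and the fiber $\mathbb P^1$. Let $h_1$ be an irrational rotation, let $h_2$ be induced by $\diag(2,1/2)$, and let $h_{-i}=h_i^{-1}$. Put $\Lambda=\Sigma\times\mathbb P^1$. The involution $\iota(\omega,t)=(\omega^*,t)$, where $\omega^*_n=-\omega_{-1-n}$, conjugates $\Phi$ to $\Phi^{-1}$.

\begin{proposition}
For every ergodic measure $\mu^-$ on $\Lambda$ with $\chi^\rc(\mu^-)<0$, the segment $[\mu^-,\iota_*\mu^-]$ is contained in $\cP(\Lambda)$.
\end{proposition}

\begin{proof}
The measure $\mu^+=\iota_*\mu^-$ is ergodic, and $\chi^\rc(\mu^+)=-\chi^\rc(\mu^-)$. Inside a strong unstable set we can prescribe the future symbols freely. We can thus rotate the fiber coordinate close to any point and then follow any word. So the strong unstable saturation of any nonempty invariant set is dense in $\Lambda$. By symmetry the same holds for strong stable sets, which gives \eqref{e.R}.

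Take $(\omega,t)\in W^\ru(\mu^-)$ and replace $\omega_n$ by $-\omega_{-1-n}$ for $n\ge0$. The new point is still in $W^\ru(\mu^-)$. It is fixed by $\iota$, so it is also in $W^\rs(\mu^+)$. Theorem~\ref{t.A} applies.
\end{proof}

For instance, choose the four maps independently with equal probabilities. By Furstenberg's theorem \cite{Fur}, an ergodic stationary measure yields an ergodic measure $\mu^-$ with $\chi^\rc(\mu^-)<0$. As $h_1$ is minimal, $\supp\mu^-=\supp\iota_*\mu^-=\Lambda$. This pair is not related by a rich cycle.

\subsection{Overlapping blenders}\label{ss.blenders}

Use six symbols $(e,\pm)$, $e\in\{-1,0,1\}$, with $h_{e,+}(t)=2t+e$ and $h_{e,-}=h_{e,+}^{-1}$. Let $\Lambda$ be the maximal invariant set in $\Sigma\times[-2,2]$. Let $\Lambda^\pm\subset\Sigma\times[-1,1]$ be its subsets where only symbols of sign $\pm$ occur. The intervals $h_{e,-}((-\frac23,\frac23))$ cover $[-\frac23,\frac23]$, so this is a six-symbol version of the skew products with overlapping blenders in \cite[Section 5]{BDG}. Let $\pi(\omega,t)=t\bmod1$.

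\begin{proposition}
Let $\mu^\pm$ be ergodic measures on $\Lambda^\pm$. If $\pi_*\mu^-=\pi_*\mu^+$, then $[\mu^-,\mu^+]\subset\cP(\Lambda)$. Otherwise $(\mu^-,\mu^+)\cap\cE(\Lambda)=\emptyset$.
\end{proposition}

\begin{proof}
Given $x=(\omega,t)\in\Lambda^+$ and $y=(\omega',t')\in\Lambda^-$, let $\omega''$ have the past of $\omega$ and the future of $\omega'$. Then $(\omega'',t)\in\Lambda\cap W^\ruu(x)\cap W^\rs(y)$ and $(\omega'',t')\in\Lambda\cap W^\ru(x)\cap W^\rss(y)$. By Remark~\ref{r.rich}, \eqref{e.R} holds.

Suppose that the projections agree. Then there are $(\omega,t)\in\Lambda^-\cap W^\ru(\mu^-)$ and $(\omega',t')\in\Lambda^+\cap W^\rs(\mu^+)$ with $t'-t\in\bZ$. The word $(0,-)(e,+)$ acts as the translation by $e$. Inserting at most two such words between the past of $\omega$ and the future of $\omega'$, we get a point of $\Lambda\cap W^\ru(\mu^-)\cap W^\rs(\mu^+)$. Theorem~\ref{t.A} gives the first assertion.

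For the second, read symbols of sign $-$ as opening brackets and those of sign $+$ as closing ones. By induction on its length, a word running from an opening bracket to its match acts as an integer translation. Let $G^\pm$ be the set where $\omega_0$ has sign $\pm$, and let $\eta$ be an ergodic measure supported near $\Lambda$. An unmatched opening bracket never precedes an unmatched closing one. By ergodicity, either almost all closing brackets or almost all opening brackets are matched. The matching is injective and is piecewise a power of $\Phi$, so it preserves $\eta$. Hence one of the two measures $(\pi\circ\Phi)_*(\eta|_{G^+})$ and $\pi_*(\eta|_{G^-})$ is bounded by the other.

If $\nu_s\in\cE(\Lambda)$ and $0<s<1$, passing to the limit shows that one of $(1-s)\pi_*\mu^+$ and $s\,\pi_*\mu^-$ is bounded by the other. The map $\pi$ semiconjugates both $\Phi|_{\Lambda^+}$ and $\Phi^{-1}|_{\Lambda^-}$ to the doubling map of the circle. So $\pi_*\mu^\pm$ are ergodic for that map, and they must be equal.
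\end{proof}

For example, $\Lambda^-$ has a fixed point with $t=0$, and $\Lambda^+$ has an orbit of period two with $t=\pm\frac13$. Their measures are not linked. Thus the closure of the ergodic measures need not be convex in the presence of overlapping blenders, and condition (c) does not follow from \eqref{e.R}.

\end{document}
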